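\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{Setup}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\ed}{ed}
\newcommand{\edd}[1]{\ed^{[#1]}}
\DeclareMathOperator{\RD}{RD}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
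\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\rk}{rk}

\title[Hilbert's thirteenth problem with one accessory equation]{Hilbert's thirteenth problem with one accessory equation: the profile of the general septic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hilbert conjectured that the general equation of degree seven cannot be solved by algebraic functions of two variables. We prove this for solutions which use, besides the square root of the discriminant, a single accessory equation of lower degree. More precisely, the least degree of an extension over which the generic $A_7$-torsor over $\C$ can be defined with two parameters is $8$. In the notation of Farb and Wolfson, who proved $\ed_\C(A_7;\le6)>1$, this gives $\ed_\C(A_7;\le6)=3$. We also show that the least degree needed to reach one parameter is $60$, and so determine the least essential dimension attainable in every degree. A reduction to two parameters is a correspondence from a rational variety to an $A_7$-surface, along which holomorphic two-forms have trace zero. In degree at most $7$ these trace relations produce a rationally connected threefold covered by conics or twisted cubics. We identify it with Klein's $\PP^3$, which contains no invariant surface of degree less than $8$.
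\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

We work over $\C$. A Tschirnhaus transformation reduces the general polynomial of degree $7$ to a form with four parameters. By a theorem of Duncan \cite{Du10} it cannot do better, even after the square root of the discriminant has been adjoined. If one first solves auxiliary, or \emph{accessory}, equations of lower degree, three parameters suffice; this goes back to Hamilton and, in a different form, to Klein \cite{Kl87}. The algebraic form of Hilbert's thirteenth problem is the conjecture that two parameters are out of reach: the resolvent degree $\RD(7)$ should be $3$ \cite{Hi27,FW19}. For arbitrary towers of accessory equations no lower bound beyond $1$ is known in any degree; see \cite{RS26}.

Farb and Wolfson \cite[Problem~1.4]{FW25}, following Hamilton, ask how far one gets with a single accessory equation of bounded degree. They single out the case in which that equation has lower degree than the one to be solved. Let $V$ be a faithful representation of $G=A_7$, put $L=\C(V)$ and $K=L^G$, and let $\tau$ be the generic $G$-torsor $L/K$. In the notation of Shukla \cite{Sh1}, the problem is to compute the \emph{profile}
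\[
\edd d(\tau)=\min\{\ed(\tau_F):F/K\text{ a field extension},\ [F:K]\le d\},
\]
where $\ed$ is essential dimension over $\C$. Equivalently, one asks for the \emph{jump degrees} $d_j=\min\{d:\edd d(\tau)\le j\}$. Equations of degree at most $6$ are solvable by functions of two variables, so Hilbert's conjecture predicts $\edd6(\tau)=3$.

The known bounds stop short of this. Farb and Wolfson proved that an accessory sextic does not reduce the septic to one parameter \cite[Cor.~1.7]{FW25}, and Shukla's divisibility theorem gives $6\mid d_1$ \cite{Sh1}. The geometric arguments in those papers concern curves. Their remaining arguments use abelian subgroups and essential dimension at a prime. These cannot exclude two parameters, because the abelian subgroups of $A_7$ have rank at most $2$ and each Sylow subgroup has a faithful representation of dimension at most $2$.

\subsection*{Results}
Two parameters. Our main result confirms the prediction and finds the degree at which a reduction first becomes possible.

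\begin{theorem}[Proposition~\ref{prop:upper} and Theorem~\ref{thm:two}]\label{thm:introtwo}
If $[F:K]\le7$, then $\ed(\tau_F)\ge3$. There is an extension $F/K$ of degree $8$ with $\ed(\tau_F)\le2$. Thus $d_2=8$.
\end{theorem}

In classical terms: adjoin to the coefficients of the general septic the square root of its discriminant, and then a root of any equation of degree at most $7$. No Tschirnhaus transformation over the resulting field brings the septic to a form with two parameters.

Here is the idea of the proof. A reduction of degree $d$ attaches to a general point of $V$ a set of $d$ points on a $G$-surface $S$. Since $V$ is rational, the trace of every holomorphic two-form on $S$ vanishes. We show that $G$ acts nontrivially on these forms (Proposition~\ref{prop:forms}), so the $d$ points are linearly dependent in the projective space of a representation of dimension at least $6$. By Duncan's theorem they move in a family of dimension at least $4$. For $d\le7$ this forces them to lie on a conic or a twisted cubic, and these curves sweep out only a threefold (Proposition~\ref{prop:rnc}). That threefold has to be $\PP^3$ with its lines (Proposition~\ref{prop:threefold}). The image of $S$ in it is then an invariant surface of degree at most $d$, and there is no such surface.

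The whole profile. A shorter argument for curves gives $d_1=60$ (Theorem~\ref{thm:one}). This leaves no value of the profile undetermined.

\begin{theorem}\label{thm:profile}
The jump degrees of the generic $A_7$-torsor are
\[
d_4=1,\qquad d_3=2,\qquad d_2=8,\qquad d_1=60,\qquad d_0=2520 .
\]
\end{theorem}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}lcl@{}}
\toprule
degree & $\edd d(\tau)$ & a normal form attaining it\\
\midrule
$d=1$ & $4$ & the invariant quadric in $\PP^5$\\
$2\le d\le7$ & $3$ & Klein's $\PP^3$\\
$8\le d\le59$ & $2$ & the invariant octic surface in $\PP^3$\\
$60\le d\le2519$ & $1$ & the Klein quartic, after passing to $\PSL_2(7)$\\
$d\ge2520$ & $0$ & the split torsor\\
\bottomrule
\end{tabular}
\medskip
\caption{The profile of the generic $A_7$-torsor over $\C$.}
\end{table}

The invariant $\ed_\C(G;\le d)$ of \cite{FW25} is the same minimum taken over extensions linearly disjoint from $L$. Extensions of degree $2$ or $8$ have this property. Hence $\ed_\C(A_7;\le d)$ equals $3$ for $2\le d\le7$ and $2$ for $8\le d\le59$.

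\begin{remark}
Theorem~\ref{thm:introtwo} does not prove $\RD(7)=3$. It bounds the total degree of the accessory extension, whereas resolvent degree allows towers of any length.
\end{remark}

Origin of the methods. The vanishing of traces of two-forms over a rational base is due to Mumford \cite{Mum69}; it is a standard way to bound degrees of irrationality \cite{BDELU}. Bounding a space of trace relations by their jets, and passing a rational normal curve through the points in the extremal case, are techniques of web geometry \cite{BB38,CG78}. We prove what we need directly, since our webs need not be in general position or of maximal rank. The last step is a case of the converse of Abel's theorem \cite{Gr76,HP99}. For curves we use the Abel--Jacobi argument of Shukla \cite{Sh1,Sh2}.

Roadmap. Section~\ref{sec:bg} lists the results that we quote. Section~\ref{sec:upper} constructs the reductions of degree $2$, $8$ and $60$, and Section~\ref{sec:curves} proves that the last of these is optimal. Sections~\ref{sec:forms} and~\ref{sec:threefolds} establish the facts on $A_7$-surfaces and $A_7$-threefolds that are used in Section~\ref{sec:two} to prove the two theorems above. Section~\ref{sec:questions} states some open questions. The appendix computes the invariants of low degree on $\PP^3$.

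\section{The group \texorpdfstring{$A_7$}{A7} and the generic torsor}\label{sec:bg}

Throughout, $G=A_7$, and $V$, $L$, $K$, $\tau$ are as above. We write $\PP(W)$ for the space of lines in $W$. Since $G$ is simple, each of its actions is trivial or faithful.

\subsection{Quoted results}
\begin{enumerate}[label=\textup{(E\arabic*)},leftmargin=3em]
\item Let $F/K$ be finite and $H=\Gal(LF/F)\subseteq G$. Then $F\supseteq L^H$ and $[F:K]=[G:H]\,[F:L^H]$. Moreover $\ed(\tau_F)$ is the essential dimension of the $H$-torsor $LF/F$. This is the least transcendence degree of an $H$-stable subfield of $LF$, containing $\C$, on which $H$ acts faithfully \cite{BR97}, \cite[\S3]{Sh1}.
\item If the twist of a quasi-projective variety $X$ by a torsor has a rational point in the locus where the group acts freely, then the torsor has essential dimension at most $\dim X$ \cite[\S2]{Sh1}.
\item $\ed(A_7)=4$ \cite{Du10} and $\ed(A_6)=3$ \cite{Se10}. A finite group containing $(\Z/2)^2$ has essential dimension at least $2$ \cite{BR97}.
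\item $G$ does not act faithfully on a rational surface \cite{DI09}. A finite group of symplectic automorphisms of a K3 surface has order at most $960$ \cite{Muk88}.
\item (Prokhorov \cite[Thm.~1.5]{Pr12}) A rationally connected threefold with a faithful $G$-action is equivariantly birational to $\PP^3$ or to $X_6$, with the actions described below.
\end{enumerate}
Standard facts on curves, surfaces and rational curves are used as in \cite{ACGH,BHPV,Ko96}.

\subsection{Subgroups and representations}\label{ss:group}
The following can be read from \cite{ATLAS}. The group $G$ has order $2520$ and its elements have order at most $7$. Its subgroups of index less than $60$ are
\begin{equation}\label{eq:subgroups}
\begin{array}{c|cccccc}
H & A_7 & A_6 & \PSL_2(7) & S_5 & (A_4\times\Z/3)\rtimes\Z/2 & A_5\\ \hline
{[G:H]} & 1&7&15&21&35&42
\end{array}
\end{equation}
and each of them contains $(\Z/2)^2$. The first three do not act faithfully on a curve of genus at most $1$. The group $G$ also contains Frobenius groups of orders $20$ and $21$, and neither of these has a faithful representation of dimension $2$.

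Let $p_j=x_1^j+\dots+x_7^j$, and let $E=\{p_1=0\}\subset\C^7$ be the standard representation. Every other nontrivial irreducible representation of $G$ has dimension at least $10$. The variety $X_6=\{p_2=p_3=0\}\subset\PP(E)$ is a smooth Fano threefold of degree $6$. Its Picard group is generated by $\cO(1)=\cO(-K_{X_6})$.

The double cover $2.A_7$ is perfect and has two faithful representations of dimension $4$, dual to each other. Let $U$ be either one. The action of $G$ on $\PP^3$ will always be the action on $\PP(U)$. The next lemma is checked in Appendix~\ref{app:spin}.

\begin{lemma}\label{lem:spin}
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Lambda^2U\cong E$, and $\Sym^2U$ is irreducible.
\item $G$ acts freely on $\PP^3$ outside finitely many points and lines. No subgroup $(\Z/2)^2$ has a fixed point.
\item $\PP^3$ contains a $G$-stable surface of degree $8$, and none of smaller degree.
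\end{enumerate}
\end{lemma}

\section{Three reductions}\label{sec:upper}

The upper bounds come from Klein's normal forms \cite{Kl79,Kl87}.

\begin{proposition}\label{prop:upper}
We have $d_3\le2$, $d_2\le8$ and $d_1\le60$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:spin}(a), the Grassmannian of lines in $\PP^3$ is the quadric $\{p_2=0\}\subset\PP(E)$. A Sylow $2$-subgroup of $G$ has three orbits on the seven letters. It therefore fixes a two-dimensional subspace of $E$ pointwise, and so fixes a point of the quadric. Thus the twisted quadric has a point over an extension of $K$ of odd degree. By Springer's theorem it has a $K$-point, and then its $K$-points are dense.

Consider the open set of lines which lie in the free locus and are not contained in the invariant octic. It is nonempty by Lemma~\ref{lem:spin}(b). A $K$-point of its twist defines a curve of genus $0$ over $K$ in the twist of $\PP^3$. This curve has a point of degree at most $2$, and it meets the twisted octic in a scheme of length $8$. Now (E2) gives the first two bounds.

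For the third, let $H=\PSL_2(7)$, so that $[L^H:K]=15$. The group $H$ acts linearly on $\C^3$ and preserves the Klein quartic. The twist of $\PP^2$ by $L/L^H$ is therefore a projective plane over $L^H$. A general line in it meets the twisted quartic in a subscheme of length $4$ of the free locus. By (E1) and (E2), $d_1\le15\cdot4$.
\end{proof}

\section{Curves and the jump to one parameter}\label{sec:curves}

The first lemma is Shukla's Abel--Jacobi argument \cite{Sh1,Sh2}, together with the remark that the resulting projective action is linear.

\begin{lemma}\label{lem:AJ}
Let $F/K$ be finite with $\ed(\tau_F)=1$, and put $H=\Gal(LF/F)$ and $e=[F:L^H]$. Suppose that $H$ has no nontrivial normal subgroup of order at most $e$. Then there are a linear representation $W$ of $H$ and an irreducible $H$-stable curve $B\subset\PP(W^*)$ of degree at most $e$, spanning $\PP(W^*)$, on which $H$ acts faithfully. If $H$ is simple and nonabelian, $W$ can be chosen irreducible and nontrivial.
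\end{lemma}
\begin{proof}
By (E1), $LF$ contains the function field of a smooth projective curve $C$ with a faithful $H$-action. As $[LF:L]=e$, we obtain an equivariant rational map $V\dashrightarrow\Sym^eC$, $v\mapsto D_v$. Every point of a general $D_v$ is a general point of $C$. The composite map to $\Pic^eC$ is constant, because $V$ is rational. So the divisors $D_v$ span an $H$-stable linear system $\PP(W)$ without base points.

Write $v\mapsto D_v$ as a polynomial map $\Phi\colon V\to W$ with coprime coordinates; this is unique up to a constant. Each $h\in H$ then has a unique linear lift $\rho(h)$ with $\Phi(hv)=\rho(h)\Phi(v)$, and $\rho$ is a representation. Let $B$ be the image of $C$ in $\PP(W^*)$. The kernel of the action on $B$ preserves every $D_v$. It therefore has order at most $e$, and is trivial.

For the last assertion, project $B$ to a nontrivial irreducible quotient of $W^*$. The projective space of this quotient has no fixed point, so the image is again a curve with a faithful action.
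\end{proof}

\begin{lemma}\label{lem:genus}
Let $G$ act faithfully on a smooth projective curve $C$ which carries a $G$-linearised line bundle of degree $k$, where $0<k<60$. Then $C$ has genus at least $199$.
\end{lemma}
\begin{proof}
Let $e_1,\dots,e_r\in\{2,\dots,7\}$ be the branching orders of $C\to C/G$. By Hilbert's Theorem~90 the bundle has a nonzero invariant rational section. Its divisor is an integral combination of orbits, so $2520/\operatorname{lcm}(e_i)$ divides $k$. Hence $\operatorname{lcm}(e_i)>42$, and the $e_i$ take at least three distinct values. By the Riemann--Hurwitz formula,
\[
\frac{2g(C)-2}{2520}\ \ge\ -2+\sum_i\Bigl(1-\frac1{e_i}\Bigr).
\]
If $r\ge4$, the right side is at least $5/12$. If $r=3$ and no $e_i$ is $2$, it is at least $13/60$. The only triple containing $2$ with least common multiple greater than $42$ is $(2,5,7)$, which gives $11/70$. In all cases $2g(C)-2\ge396$.
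\end{proof}

\begin{theorem}\label{thm:one}
If $[F:K]<60$, then $\ed(\tau_F)\ge2$. Hence $d_1=60$.
\end{theorem}
\begin{proof}
Suppose not. The group $H=\Gal(LF/F)$ appears in \eqref{eq:subgroups}, so $\ed(\tau_F)=1$. Put $e=[F:L^H]$.

If $[G:H]$ is $35$ or $42$, then $e=1$ and $\ed(H)=1$, contrary to (E3). In the other cases Lemma~\ref{lem:AJ} applies. For $H=S_5$ we have $e\le2$, so $B$ is rational. For $H=\PSL_2(7)$ we have $e\le3$, so $B$ has genus at most $1$. Neither is possible. For $H=A_6$ we have $e\le8$ and $\dim W\ge5$. Castelnuovo's bound gives genus at most $5$, which violates the Hurwitz bound because $84\cdot4<360$.

Let $H=G$, so that $\deg B\le59$. If $\dim W\ge10$, Castelnuovo's bound gives genus at most $\binom72\cdot8+7\cdot2=182$, contrary to Lemma~\ref{lem:genus}. Otherwise $W^*=E$. Orbits on the normalisation of $B$ have at least $360$ points, and $6\cdot59<360$. So the invariants $p_2,\dots,p_6$ vanish identically on $B$. But they have only finitely many common zeros in $\PP(E)$.

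The equality $d_1=60$ now follows from Proposition~\ref{prop:upper}.
\end{proof}

\section{Two-forms on \texorpdfstring{$A_7$}{A7}-surfaces}\label{sec:forms}

\begin{proposition}\label{prop:forms}
Let $S$ be a smooth projective surface with a faithful $G$-action. Suppose that $S$ has no dominant equivariant rational map to a curve with a faithful $G$-action. Then $G$ acts nontrivially on $H^0(S,K_S)$.
\end{proposition}
\begin{proof}
By hypothesis, $G$ acts trivially on the base of any equivariant fibration of $S$ over a curve. It therefore acts faithfully on the general fibre, whose genus is at least $31$ by the Hurwitz bound.

Step 1: $S$ is of general type. The preceding remark excludes irrational ruled surfaces, bielliptic surfaces and surfaces of Kodaira dimension $1$. Rational surfaces are excluded by (E4). In the remaining cases $G$ acts on the minimal model, and we may assume that $S$ is minimal. On an abelian surface $G$ would act trivially on one-forms, hence by translations, which is absurd. On a K3 surface the action would be symplectic, contrary to (E4). On an Enriques surface, the lifts of the elements of $G$ to the K3 cover form an extension of $G$ by the covering involution, which is not symplectic. The symplectic subgroup of this extension maps isomorphically onto $G$, again contrary to (E4).

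So $S$ is minimal of general type, and $K_S^2\le9\chi(\cO_S)\le9(p_g+1)$. Assume from now on that $G$ acts trivially on $H^0(S,K_S)$.

Step 2: $p_g\le1$. The canonical map is $G$-invariant. If its image is a surface, then $p_g\ge3$ and $K_S^2\ge2520(p_g-2)$, which is too large. If its image is a curve, the moving part of $|K_S|$ is numerically $mC$, where $m\ge p_g-1$ and $C$ is an irreducible general member of an equivariant pencil. Then
\[
C^2\le K_S\cdot C\le K_S^2/m\le9(p_g+1)/(p_g-1)\le27 .
\]
So $C$ has genus at most $28$, a contradiction.

Step 3: there is an invariant divisor $D\in|mK_S|$ with $m\in\{1,2\}$ and $mK_S^2\le18$. If $p_g=1$, take the canonical divisor. Let $p_g=0$. Then $q=0$, $b_2=10-K_S^2$ and $h^0(2K_S)=K_S^2+1$.

Suppose that $K_S^2\ge4$. The orthogonal complement of $K_S$ in $H^2(S,\C)$ has dimension at most $5$, so $G$ acts trivially on the cohomology of $S$. By the Lefschetz formula the fixed locus $S^g$ has Euler number $12-K_S^2$ for every $g\in G$. A stabiliser acts faithfully on the tangent plane, so the Frobenius groups of orders $21$ and $20$ have no fixed point. Hence $\Z/3$ acts without fixed points on $S^g$ for some $g$ of order $7$, and $\Z/4$ does so for some $g$ of order $5$. It follows that $6$ divides $12-K_S^2$, that is, $K_S^2=6$.

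In all cases $h^0(2K_S)\in\{2,3,4,7\}$. A representation of $G$ of such a dimension has a nonzero invariant vector, and this gives $D$.

Step 4: conclusion. Choose a component $C$ of $D$ with $k=K_S\cdot C>0$, and let $N$ be the number of its translates. Then $Nk\le mK_S^2\le18$. So $N\in\{1,7,15\}$, and the stabiliser $H$ of $C$ is $A_7$, $A_6$ or $\PSL_2(7)$. It acts faithfully on $C$, because a finite group fixing a curve on $S$ pointwise is cyclic. The Hodge index theorem gives $C^2\le k^2/K_S^2\le2k/N$. Therefore
\[
2p_a(C)-2\le k(1+2/N),
\]
and the left side is at most $54$, $2$ or $1$ respectively. In each case this contradicts the Hurwitz bound $|H|\le42(2p_a(C)-2)$.
\end{proof}

\section{Rational curves of small degree on \texorpdfstring{$A_7$}{A7}-threefolds}\label{sec:threefolds}

We need to know that Prokhorov's two threefolds are equivariantly birationally superrigid. For $\PP^3$ this is contained in the work of Cheltsov and Shramov \cite{CS19}. We include a short proof that covers both.

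\begin{lemma}\label{lem:rigid}
Let $X$ be $\PP^3$ or $X_6$. Let $\cM$ be a $G$-stable linear system on $X$ without fixed components, numerically equivalent to $-nK_X$ with $n>0$. Then the pair $(X,\frac1n\cM)$ is canonical.
\end{lemma}
\begin{proof}
We first show that every $G$-stable curve in $X$, irreducible or not, has degree at least $16$. A component of a curve of smaller degree has $1$, $7$ or $15$ translates. Its stabiliser is then simple and nonabelian, and has no faithful representation of dimension $2$. So the stabiliser cannot fix the component pointwise, and acts faithfully on it. With $7$ or $15$ translates the component is a line or a conic, which is impossible. With one translate it has genus at most $\binom{14}2=91$. This contradicts Lemma~\ref{lem:genus}, applied to $\cO(2)$.

Let $M_1,M_2\in\cM$ be general. The cycle $M_1\cdot M_2$ has degree $cn^2$, where $c=16$ for $\PP^3$ and $c=6$ for $X_6$. Suppose that the pair is not canonical. Then either $\mult_B\cM>n$ for some curve $B$, or $\mult_p(M_1\cdot M_2)>4n^2$ at all points $p$ of some orbit $O$; the latter is the $4n^2$-inequality \cite{Co00,Pu13}. In the first case the orbit of $B$ has degree less than $c$, which we have excluded.

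In the second case put $N=|O|$. Some component $B$ of $M_1\cdot M_2$, of degree $\delta$, satisfies
\[
x:=\frac1\delta\sum_{p\in O}\mult_pB>\frac{4N}c .
\]
Project to a general plane. B\'ezout's theorem and the genus formula show that the sum $\sum_{p\in O}\mult_pB\cdot\mult_p(gB)$ is at most $\delta^2$ if $gB\ne B$, and at most $\delta^2+x\delta$ if $gB=B$. The average of this sum over $g\in G$ is $(x\delta)^2/N$. Since the orbit of $B$ has degree at least $16$, we obtain
\[
x\Bigl(\frac xN-\frac1{16}\Bigr)\le1 .
\]
For $\PP^3$ we have $N\ge35$ by \eqref{eq:subgroups} and Lemma~\ref{lem:spin}(b), so the left side exceeds $\frac{35}4\cdot\frac3{16}>1$. For $X_6$ we have $N\ge7$, so it exceeds $\frac{14}3(\frac23-\frac1{16})>1$.
\end{proof}

\begin{proposition}\label{prop:threefold}
Let $W$ be a nontrivial irreducible representation of $G$, and let $Y\subset\PP(W^*)$ be a $G$-stable rationally connected threefold. Suppose that $Y$ is swept out by an irreducible family of rational curves of degree at most $3$, and that this family has dimension at least $4$. Then $Y$ is equivariantly isomorphic to $\PP^3$ embedded by all quadrics, and the curves are the images of lines.
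\end{proposition}
\begin{proof}
As $W$ is irreducible, $Y$ spans $\PP(W^*)$ and $G$ acts faithfully on it. By (E5) there is an equivariant birational map $X\dashrightarrow Y$, with $X=\PP^3$ or $X_6$. It is given by a $G$-stable linear system $\cM\cong\PP(W)$ without fixed components, say $\cM\equiv-nK_X$. Let $X'\to X$ be a resolution of this map, and $\mu\colon X'\to Y$ the resulting morphism. By Lemma~\ref{lem:rigid}, $K_{X'}+\frac1n\mu^*\cO(1)$ is numerically equivalent to an effective divisor.

Let $C$ be the strict transform on $X'$ of a general curve of the family. It is a free rational curve, so its deformations have dimension $-K_{X'}\cdot C$. Hence
\[
4\le-K_{X'}\cdot C\le\tfrac1n\,\mu^*\cO(1)\cdot C\le\tfrac3n .
\]
Thus $n\le3/4$. On $X_6$ the number $n$ is an integer, so $X=\PP^3$, and $\cM$ consists of surfaces of degree $m=4n\le3$. Since $2.A_7$ is perfect, the inclusion $\PP(W)\subseteq|\cO(m)|$ comes from an equivariant injection $W\to\Sym^mU^*$. The centre of $2.A_7$ acts trivially on $W$, so $m=2$. By Lemma~\ref{lem:spin}(a), $W=\Sym^2U^*$. A curve of degree at most $3$ on the Veronese threefold is the image of a line.
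\end{proof}

\section{Surfaces and the jump to two parameters}\label{sec:two}

\subsection{The trace relation}

\begin{setup}\label{setup}
Assume that $\ed(\tau_F)\le2$ for some extension $F/K$ of degree at most $7$ which is linearly disjoint from $L$. Among such extensions choose one of least degree $d$. By (E1) and Theorem~\ref{thm:one}, $LF$ contains the function field of a smooth projective surface $S$ with a faithful $G$-action, and $S$ satisfies the hypothesis of Proposition~\ref{prop:forms}.

Let $\tilde F$ be the Galois closure of $F/K$, with group $\Gamma\subseteq S_d$. If $L\cap\tilde F\ne K$, then $A_7$ is a quotient of $\Gamma$. This forces $\tilde F=L$, contrary to disjointness. So $\Gal(L\tilde F/K)=G\times\Gamma$. Let $\tilde V$ be a model of $L\tilde F$. The $d$ embeddings of $LF$ over $L$ give a $G$-equivariant rational map $\tilde V\dashrightarrow S^d$. Let $Z$ be the closure of its image, with projections $f_i\colon Z\to S$. These are dominant. The group $\Gamma$ acts on $Z$, commutes with $G$, and permutes the $f_i$ transitively.

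For a general point $z\in Z$ put
\[
T=T_zZ,\qquad P_i=f_i^*\bigl(T^*_{f_i(z)}S\bigr)\subseteq T^* .
\]
The $P_i$ have dimension $2$ and together span $T^*$.
\end{setup}

Since $Z$ is irreducible and $\Gamma$-stable, a constructible condition on a set of indices which holds at a general $z$ also holds for each $\Gamma$-translate of that set. We refer to this as \emph{symmetry}. If $d=7$, then $\Gamma$ contains a $7$-cycle.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[label=\textup{(\alph*)}]
\item If a $G$-equivariant and $\Gamma$-invariant rational map from $Z$ has image of dimension at most $3$, then $G$ acts trivially on the image.
\item $\dim Z\ge4$.
\item The subspaces $P_1,\dots,P_d$ are distinct.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Such a map induces an equivariant rational map from $V$ with the same image, and $\ed(G)=4$.

(b) A general orbit on $S$ has more than $7$ points. So $G$ acts nontrivially on the image of $Z$ in $\Sym^dS$, and (a) applies.

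(c) Let $I=\{i:P_i=P_1\}$. Its stabiliser $\Gamma_I$ has index $d/|I|$ in $\Gamma$. The map $Z\to\Sym^{|I|}S$ given by the $f_i$ with $i\in I$ is $\Gamma_I$-invariant. Its image is a surface, on which $G$ acts nontrivially as in (b). So $\tau$ has essential dimension at most $2$ over $\tilde F^{\Gamma_I}$, and $|I|=1$ by the minimality of $d$.
\end{proof}

By Proposition~\ref{prop:forms} we can fix a nontrivial irreducible subrepresentation $W\subseteq H^0(S,K_S)$. Then
\begin{equation}\label{eq:six}
\dim W\ge6 .
\end{equation}
Let $\varphi\colon S\dashrightarrow\PP(W^*)$ be the associated map and $S_0$ the closure of its image. The action of $G$ on $S_0$ is faithful, so $S_0$ is a surface and $\varphi$ is generically finite. The points $\varphi f_i(z)$ are distinct, since $\varphi f_i=\varphi f_j$ would imply $P_i=P_j$.

Near $z$, let $\omega_i$ be the pull-back by $f_i$ of a local generator of $K_S$; it spans $\Lambda^2P_i$. For $s\in W$ write $f_i^*s=\langle s,v_i\rangle\,\omega_i$. Then $v_i$ is a $W^*$-valued function which factors through $f_i$ and represents $\varphi f_i$. The form $\sum_if_i^*s$ descends to the trace of $s$ on $V$. The trace of a holomorphic form under a generically finite map of smooth projective varieties is holomorphic \cite{Mum69,Gr76}, and projective space has no nonzero holomorphic two-forms. Hence
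\begin{equation}\label{eq:trace}
\sum_{i=1}^dv_i\otimes\omega_i=0\qquad\text{in }W^*\otimes\Lambda^2T^* .
\end{equation}
Let $\Pi\subseteq W^*$ be the span of the $v_i$, and put
\[
a=\dim\Pi,\qquad b=\dim\langle\omega_1,\dots,\omega_d\rangle .
\]
We regard the $\omega_i$ as distinct points of $\Gr(2,T^*)\subset\PP(\Lambda^2T^*)$. Recall that this Grassmannian is cut out by quadrics. The subspaces parametrised by a line in it lie in a common three-dimensional space. Those parametrised by a plane in it either lie in a common three-dimensional space or contain a common nonzero vector.

\begin{lemma}\label{lem:ranks}
We have $a\ge3$, $b\ge3$ and $a+b\le d$. In particular $d\in\{6,7\}$.
\end{lemma}
\begin{proof}
By \eqref{eq:trace}, the coordinates of the $v_i$ and those of the $\omega_i$ span orthogonal subspaces of $\C^d$. So $a+b\le d$. By Lemma~\ref{lem:basic} we have $d\ge2$ and $a,b\ge2$, whence $d\ge4$. If $b=2$, the line through the $\omega_i$ lies in the Grassmannian. Then $\dim T=3$, contrary to Lemma~\ref{lem:basic}(b).

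Suppose that $a=2$, so that the points $\varphi f_i(z)$ lie on a line $\ell_z$. If $\ell_z\subset S_0$ for general $z$, then $S_0$ is dominated by a $\PP^1$-bundle over an open subset of $V$. It is therefore rational, contrary to (E4). Otherwise $z\mapsto\ell_z$ is generically finite. Then $(\varphi f_1,\varphi f_2)\colon Z\dashrightarrow S_0\times S_0$ is generically finite, hence dominant. So a general secant of $S_0$ is a trisecant. By \eqref{eq:six} the surface $S_0$ has codimension at least $3$ in its span, and this contradicts the trisecant lemma.
\end{proof}

\begin{lemma}\label{lem:position}
Let $d=7$. If $a=3$, no three of the $v_i$ are collinear. If $b=3$, no three of the $\omega_i$ are collinear. If $b=4$, any four of the $\omega_i$ are linearly independent.
\end{lemma}
\begin{proof}
In the first two cases we have seven points spanning a plane. Suppose that a line contains exactly $k\ge3$ of them. By symmetry under a $7$-cycle there are seven such lines, so $7\binom k2\le\binom72$. Thus $k=3$ and the points form a Fano configuration, which does not exist over $\C$.

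If $b=4$, then $a=3$. By \eqref{eq:trace} the linear relations among the $\omega_i$ are exactly the vectors $(\ell(v_i))_i$ with $\ell\in\Pi^*$. By the first assertion, a nonzero relation has at least five nonzero entries.
\end{proof}

\subsection{Jets}
Let $\cD$ be an integrable $G\times\Gamma$-invariant algebraic distribution of corank $0$ or $1$ on a dense open subset of $Z$. Let $W_h\subseteq W$ consist of those $s$ for which all the functions $\langle s,v_i\rangle$, restricted to the leaf through $z$, vanish to order at least $h$ at $z$. Thus $W_0=W$ and $W_1=\Pi^\perp$. Let $\bar P_i$ be the image of $P_i$ in $\cD_z^*$.

\begin{lemma}\label{lem:jets}
For general $z$ we have $W_h=0$ for large $h$. Taking leading terms embeds $W_h/W_{h+1}$ in the space of linear maps $\beta\colon\Pi\to\Sym^h\cD_z^*$ such that $\beta(v_i)\in\Sym^h\bar P_i$ for all $i$.
\end{lemma}
\begin{proof}
The annihilator of $W_{h+1}$ is spanned by the derivatives of the $v_i$ along $\cD$ of order at most $h$. For large $h$ this span stabilises. It then defines a rational map from $Z$ to a Grassmannian of $W^*$ which is constant along $\cD$, is $G$-equivariant and is $\Gamma$-invariant. By Lemma~\ref{lem:basic}(a) the span is $G$-stable, so it is all of $W^*$.

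Let $s\in W_h$. The function $\langle s,v_i\rangle$ factors through $f_i$, which has constant rank on the leaf near $z$. So its term $\sigma_i$ of degree $h$ lies in $\Sym^h\bar P_i$. As $\dim\Pi$ is locally constant, every linear relation among the $v_i(z)$ extends to a relation with holomorphic coefficients near $z$. Pairing it with $s$ and taking terms of degree $h$ shows that the $\sigma_i$ satisfy the same relation. Hence $v_i\mapsto\sigma_i$ defines a linear map on $\Pi$.
\end{proof}

\subsection{Rational normal curves through the points}

\begin{proposition}\label{prop:rnc}
For general $z$, the points $\varphi f_1(z),\dots,\varphi f_d(z)$ lie on a rational normal curve $C_z\subset\PP(\Pi)$ of degree $2$ or $3$. The closure $Y$ of the union of these curves has dimension at most $3$.
\end{proposition}
\begin{proof}
We first explain how $\dim Y$ will be bounded. Suppose that the points lie on a rational normal curve $C_z\subset\PP(\Pi)$, of degree $r=a-1$. It is unique, because $d\ge r+3$, and so it varies algebraically with $z$. Identify it with $\PP^1$, and let $u_i$ be the parameter of $\varphi f_i(z)$. Its normal bundle in $\PP(W^*)$ sits in a split exact sequence
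\begin{equation}\label{eq:normal}
0\to\cO(r+2)^{\oplus(r-1)}\to N\to\cO(r)\otimes(W^*/\Pi)\to0 .
\end{equation}
The first-order variation of $C_z$ is a map $\kappa\colon T\otimes\cO\to N$, and $\dim Y=1+\rk\kappa$. Since $\varphi f_i(z)$ stays on $C_z$ as $z$ moves,
\begin{equation}\label{eq:focal}
\kappa\text{ vanishes on }P_i^\perp\subset T\text{ at the point }u_i .
\end{equation}
We have to construct $C_z$ and show that $\rk\kappa\le2$. There are four cases, of which the second and third turn out not to occur.

\smallskip
\emph{Case 1: $b=3$, $a=d-3$, and the $\omega_i$ lie on a smooth conic.}
The conic has at least six points in the Grassmannian, so it is contained in it. It therefore defines a subbundle $\cP\subset T^*\otimes\cO$ on $\PP^1$, of rank $2$ and degree $-2$, whose fibre at a point $u_i\in\C$ is $P_i$. At $z$, rescale $\omega_i$ and, inversely, $v_i$, so that the $\omega_i$ are the values at $u_i$ of a quadratic parametrisation of the conic. Then \eqref{eq:trace} says that $\sum_iu_i^mv_i=0$ for $m=0,1,2$. Consequently the polynomial
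\[
c(u)=\prod_j(u-u_j)\sum_i\frac{v_i}{u-u_i}
\]
has degree at most $d-4$. Its value at $u_i$ is a nonzero multiple of $v_i$. Its values thus span a space of dimension $d-3$, and it parametrises a rational normal curve of degree $r=d-4$ through the points.

The bundle $\cQ=\cP^\perp\subset T\otimes\cO$ has degree $-2$ and rank at least $2$. It has no nonzero section, since the $P_i$ span $T^*$. Hence $\cQ\cong\cO(-1)^{\oplus2}$. By \eqref{eq:normal} the components of $\kappa|_\cQ$ have degree at most $r+3=d-1$, and by \eqref{eq:focal} they vanish at $d$ points. So $\kappa|_\cQ=0$ and $\rk\kappa\le2$.

\smallskip
\emph{Case 2: $d=6$ and the $\omega_i$ lie on a singular conic.}
The conic is a pair of distinct lines, one of which contains at least three of the points. No other line can contain three of them. By symmetry all six points lie on the same number of lines containing at least three points. Hence each of the two lines contains exactly three points, and their intersection $[\omega_0]$ is not one of these. Let $I$ and $I'$ be the two triples of indices. By \eqref{eq:trace},
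\[
\sum_{i\in I}v_i\otimes\omega_i=-\sum_{i\in I'}v_i\otimes\omega_i=v_0\otimes\omega_0
\]
for some $v_0\in W^*$. Here $v_0\ne0$, since otherwise $\C^3$ would contain two orthogonal subspaces of dimension at least $2$.

The forms $\langle s,v_0\rangle\omega_0=\sum_{i\in I}f_i^*s$ are closed. So the ratio $g$ of two of them satisfies $dg\wedge\omega_0=0$, and the map $z\mapsto[v_0]$ has rank at most $2$. This map is $G$-equivariant, and it is $\Gamma$-invariant because $\Gamma$ preserves the partition $\{I,I'\}$. Lemma~\ref{lem:basic}(a) gives a $G$-fixed point in $\PP(W^*)$, which is impossible.

\smallskip
\emph{Case 3: the $P_i$ contain a common nonzero vector $\theta$, and Cases 1 and 2 do not hold.}
The line $\C\theta=P_1\cap P_2$ defines an invariant distribution $\cD=\ker\theta$. Write $\omega_i=\theta\wedge\eta_i$ with $\eta_i\in\cD_z^*$. The $\eta_i$ satisfy the same linear relations as the $\omega_i$.

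The distribution is integrable. Indeed, $\theta$ restricts to zero on the fibres of each $f_i$, and hence so does $d\theta$. Thus $d\theta|_\cD$ is divisible by every $\eta_i$. A nonzero two-form has at most two independent linear factors, and $b\ge3$, so $d\theta|_\cD=0$.

Apply Lemma~\ref{lem:jets}. A leading term has the form $\beta(v_i)=c_i\eta_i^h$, and \eqref{eq:trace} gives $\sum_ic_i\eta_i^{h+1}=0$. Let $\rho_m$ be the dimension of the space of linear relations among the $\eta_i^m$; it is non-increasing in $m$. Then
\[
\dim W\le a+\rho_2+\rho_3+\cdots .
\]
We evaluate this bound, using Lemma~\ref{lem:position} when $d=7$.
\begin{itemize}[leftmargin=2em]
\item If $d=6$, the $\eta_i$ lie on no conic. So $\rho_2=0$ and $\dim W\le3$.
\item If $d=7$ and $b=4$, any six of the $\eta_i$ lie on a pair of planes avoiding the seventh. So $\rho_2=0$ and $\dim W\le3$.
\item If $d=7$ and $b=3$, any six of the $\eta_i$ lie on three lines avoiding the seventh, so $\rho_3=0$. If the $\eta_i$ lie on no conic, then $\rho_2=1$ and $a\le4$. If they lie on a conic, it is smooth, $\rho_2=2$, and $a=3$ because we are not in Case~1. Either way $\dim W\le5$.
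\end{itemize}
Each of these contradicts \eqref{eq:six}.

\smallskip
\emph{Case 4: none of the above.}
Now the $P_i$ have no common nonzero vector. If $b=3$, the plane of the $\omega_i$ is not contained in the Grassmannian, so the $\omega_i$ lie on a conic. As Cases~1 and~2 are excluded, Lemma~\ref{lem:position} gives $d=7$ and $a=3$. The same values hold if $b=4$. Thus the $v_i$ are seven points of the plane $\PP(\Pi)$, no three of them collinear. Put
\[
\cH=\{\alpha\in\Hom(\Pi,T^*):\alpha(v_i)\in P_i\text{ for all }i\},
\]
and let $R\subseteq T^*$ be the sum of the images of the elements of $\cH$.

Step 1: $\cH$ has no element of rank one. The image of such an element would lie in at least five of the $P_i$. By symmetry, each translate of this set of indices would also have a common line. Two such sets share at least three indices and the $P_i$ are distinct, so all these lines coincide. This gives a line common to all the $P_i$.

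Step 2: we have
\begin{equation}\label{eq:star}
\dim\cH\ge3,\qquad\text{or}\qquad\dim\cH=2\text{ and }\dim R=2 .
\end{equation}
Suppose that $\dim\cH\le2$, and apply Lemma~\ref{lem:jets} with $\cD$ the whole tangent bundle. It gives $\dim W/W_2\le3+\dim\cH\le5$, so $W_2\ne0$ by \eqref{eq:six}. Differentiating a nonzero leading term, we obtain a nonzero map $\beta\colon\Pi\to\Sym^2T^*$ with $\beta(v_i)\in\Sym^2P_i$. Its contraction with any tangent vector lies in $\cH$. So we can write $\beta=\sum_{k=1}^m\xi_k\otimes\alpha_k$, with $\xi_k\in T^*$ independent, $\alpha_k\in\cH$ independent, and $1\le m\le2$. As $\beta$ is symmetric, $\sum_k\xi_k\wedge\alpha_k(v)=0$ for all $v\in\Pi$. By Cartan's lemma the images of the $\alpha_k$ lie in the span of the $\xi_k$. Step~1 now gives $m=2$ and $\dim R=2$.

Step 3: the $v_i$ lie on a conic. Suppose not. Then no six of them do: otherwise, by symmetry, every six would, and two such conics share five points. This has the following consequence. Let $\alpha,\alpha'$ be linear maps from $\Pi$ to a vector space, with $\alpha(v_i)\wedge\alpha'(v_i)=0$ for six indices $i$. Then the quadratic map $v\mapsto\alpha(v)\wedge\alpha'(v)$ is zero, and hence
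\begin{equation}\label{eq:dagger}
\alpha\text{ and }\alpha'\text{ are linearly dependent, or have the same one-dimensional image.}
\end{equation}

If $\dim R\le3$, then by symmetry no $P_i$ is contained in $R$, because the $P_i$ span $T^*$. So \eqref{eq:dagger} applies to any two elements of $\cH$. With Step~1 this gives $\dim\cH\le1$, contrary to \eqref{eq:star}.

Hence $\dim R\ge4$ and $\dim\cH\ge3$. Choose a nonzero $\alpha\in\cH$ with $\alpha(v_1)=0$. Its image $R_0$ has dimension $2$, and $\alpha(v_i)\ne0$ for $i\ge2$. At most one $P_i$ equals $R_0$. So, by \eqref{eq:dagger}, an element of $\cH$ with image in $R_0$ is a multiple of $\alpha$. The reductions modulo $R_0$ of the elements of $\cH$ therefore form a space of dimension at least $2$. For $i\ge2$ the image of $P_i$ in $T^*/R_0$ has dimension at most $1$, so \eqref{eq:dagger} applies to any two of these reductions. It follows that they all have image in one line. Then $\dim R\le3$, a contradiction.

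Step 4: $\rk\kappa\le2$. The conic $C_z$ of Step~3 is smooth. Parametrise it by a quadratic polynomial $c(u)$ with values in $\Pi$. Each $\alpha\in\cH$ gives a map $\alpha\circ c\colon\cO(-2)\to T^*\otimes\cO$. Let $\cP$ be the saturation of the sum of their images, and put $\cQ=\cP^\perp\subset T\otimes\cO$. The exterior product of three such maps has degree $6$ and vanishes at the seven points $u_i$. So $\rk\cP\le2$.

Let $s\in W_1=(W^*/\Pi)^*$, and let $\alpha_s\in\cH$ be its term of degree $1$, so that $\alpha_s(v_i)=d\langle s,v_i\rangle$. This is the $s$-component of the derivative of the map $z\mapsto\Pi$. Hence the $s$-component of the composite of $\kappa$ with $N\to\cO(2)\otimes(W^*/\Pi)$ is $\alpha_s\circ c$. It follows that $\kappa$ maps $\cQ$ into the subbundle $\cO(4)$ of \eqref{eq:normal}. If $\rk\cP\le1$, this already gives $\rk\kappa\le2$.

Let $\rk\cP=2$. Then some exterior product of two of the maps is nonzero. It has degree $4$, so it is nonzero at some $u_i$. Thus the evaluation map $\cH\to P_i$ is surjective for some $i$, and by symmetry for all $i$. Therefore $\cP$ has fibre $P_i$ at $u_i$, and $R=T^*$. The bundle $\cP$ contains $\cO(-2)^{\oplus2}$. It cannot be equal to it, because $\dim\cH\ge3$ by \eqref{eq:star}. So $\deg\cQ=\deg\cP\ge-3$. As in Case~1, $\cQ$ has rank at least $2$ and no nonzero section, so each of its summands is $\cO(-1)$ or $\cO(-2)$. The components of $\kappa\colon\cQ\to\cO(4)$ have degree at most $6$, and they vanish at seven points by \eqref{eq:focal}. Hence $\kappa|_\cQ=0$ and $\rk\kappa\le2$.
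\end{proof}

\subsection{End of the proof}

\begin{theorem}\label{thm:two}
If $[F:K]\le7$, then $\ed(\tau_F)\ge3$.
\end{theorem}
\begin{proof}
If $F$ is not linearly disjoint from $L$, then $F=L^{A_6}$ by \eqref{eq:subgroups}, and $\ed(\tau_F)=\ed(A_6)=3$. So it suffices to derive a contradiction from Setup~\ref{setup}.

Step 1: the threefold is $\PP^3$. The curve $C_z$ of Proposition~\ref{prop:rnc} depends only on the $\Gamma$-orbit of $z$. So the $G$-stable variety $Y$ is dominated by a family of smooth rational curves over an open subset of $V$, and it is rationally connected \cite{GHS}. The action of $G$ on $Y$ is faithful, so $\dim Y=3$ by (E4). In particular a general $C_z$ meets $S_0$ in a finite set, and $z\mapsto C_z$ is generically finite. By Lemma~\ref{lem:basic}(b) the curves form a family of dimension at least $4$.

By Proposition~\ref{prop:threefold} we may identify $Y$ with $\PP^3$ and the curves $C_z$ with lines. Then $S_0$ is an irreducible $G$-stable surface in $\PP^3$, of some degree $\delta$. The map from $Z$ to the Grassmannian of lines is generically finite, hence dominant.

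Step 2: $\delta\le d$. This is a case of the converse of Abel's theorem \cite{Gr76,HP99}, and we recall the argument. Choose general affine coordinates $(x,y,w)$, and write a line as
\[
y=p+p'x,\qquad w=q+q'x .
\]
Then $(p,q,p',q')$ are analytic coordinates on $Z$ near a general point. Let $x_i$ be the $x$-coordinate of $\varphi f_i(z)$; these $d$ functions take distinct values. Locally, a fibre of $f_i$ consists of the lines through one point. So for a fixed nonzero $s\in W$ we have
\[
f_i^*s=\lambda_i\,(dp+x_i\,dp')\wedge(dq+x_i\,dq'),\qquad\lambda_i\ne0 .
\]
For each $m\ge0$ the form $x_i^mf_i^*s$ is pulled back from a surface, so it is closed. Put $t_m=\sum_i\lambda_ix_i^m$. The vanishing of the coefficients of $dp\wedge dp'\wedge dq$ and $dp\wedge dq\wedge dq'$ in the differentials gives
\[
\frac{\partial t_{m+1}}{\partial p}=\frac{\partial t_m}{\partial p'},\qquad
\frac{\partial t_{m+1}}{\partial q}=\frac{\partial t_m}{\partial q'} .
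\]
By \eqref{eq:trace}, $t_0=0$. By induction each $t_m$ is a polynomial in $p,q$, with coefficients holomorphic in $p',q'$. Write $\prod_i(x-x_i)=x^d+\sum_{j<d}c_jx^j$. Then
\[
\sum_{j<d}t_{m+j}\,c_j=-t_{m+d}\qquad(0\le m<d).
\]
This linear system has determinant $\prod_i\lambda_i\prod_{i<j}(x_i-x_j)^2\ne0$. So, for fixed general $(p',q')$, the $c_j$ are rational functions of $(p,q)$, and $x_1$ has degree at most $d$ over $\C(p,q)$. On the other hand, in the affine coordinates $(x,p,q)$ the equation of $S_0$ is irreducible and has degree $\delta$ in $x$, and $x_1$ is one of its roots. Hence $\delta\le d$.

We have found a $G$-stable surface of degree at most $7$ in $\PP^3$. This contradicts Lemma~\ref{lem:spin}(c).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:introtwo} and~\ref{thm:profile}]
Theorem~\ref{thm:two} and Proposition~\ref{prop:upper} give $d_2=8$. Since $\ed(\tau)=4$, we have $d_4=1$, and $d_3=2$ by Proposition~\ref{prop:upper}. Theorem~\ref{thm:one} gives $d_1=60$. Finally, by (E1), $\ed(\tau_F)=0$ exactly when $F\supseteq L$, so $d_0=2520$.
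\end{proof}

\section{Open questions}\label{sec:questions}

\begin{question}
Can a tower of two accessory equations, each of degree at most $6$, reduce $\tau$ to two parameters?
\end{question}
Hilbert's conjecture predicts that it cannot. The total degree is less than $60$, so Theorem~\ref{thm:one}, Proposition~\ref{prop:forms} and the relation \eqref{eq:trace} remain available. The classification in Proposition~\ref{prop:rnc} does not, since it uses $d\le7$.

\begin{question}
Can one accessory equation of degree at most $7$ reduce the generic $A_8$-torsor to three parameters?
\end{question}
Hilbert's octic conjecture \cite{Hi27} predicts a negative answer. The method of this paper would need an analogue of Proposition~\ref{prop:forms} for threefolds.

\appendix
\section{The four-dimensional representation of \texorpdfstring{$2.A_7$}{2.A7}}\label{app:spin}

The group $2.A_7$ is the preimage of $G\subset\mathrm{SO}(E)$ in $\mathrm{Spin}_6=\mathrm{SL}_4$. This gives $U$, with $\Lambda^2U\cong E$. If $g\in G$ has rotation angles $\theta_1,\theta_2,\theta_3$ on $E$, a lift of $g$ has eigenvalues $\exp(\frac i2(\pm\theta_1\pm\theta_2\pm\theta_3))$ on $U$, the number of minus signs having a fixed parity. The table lists these eigenvalues up to a common sign, and the trace $h_m$ of $g$ on $\Sym^mU$. Here $\omega=e^{2\pi i/3}$, $\zeta=e^{2\pi i/7}$ and $\gamma=\zeta+\zeta^2+\zeta^4=(-1+\sqrt{-7})/2$.

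\begin{center}\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{@{}lrlrrrr@{}}
\toprule
cycle type & number & eigenvalues & $h_2$ & $h_4$ & $h_6$ & $h_8$\\
\midrule
$1$ & $1$ & $1,1,1,1$ & $10$ & $35$ & $84$ & $165$\\
$(2,2)$ & $105$ & $i,i,-i,-i$ & $-2$ & $3$ & $-4$ & $5$\\
$(3)$ & $70$ & $\omega,\omega,\omega^2,\omega^2$ & $1$ & $-4$ & $3$ & $3$\\
$(3,3)$ & $280$ & $1,1,\omega,\omega^2$ & $1$ & $2$ & $3$ & $3$\\
$(4,2)$ & $630$ & primitive $8$th roots of $1$ & $0$ & $-1$ & $0$ & $1$\\
$(5)$ & $504$ & primitive $5$th roots of $1$ & $0$ & $0$ & $-1$ & $0$\\
$(3,2,2)$ & $210$ & primitive $12$th roots of $1$ & $1$ & $0$ & $-1$ & $-1$\\
$(7)$ & $360$ & $1,\zeta,\zeta^2,\zeta^4$ & $\gamma$ & $0$ & $0$ & $1+\gamma$\\
$(7)$ & $360$ & $1,\zeta^3,\zeta^5,\zeta^6$ & $\bar\gamma$ & $0$ & $0$ & $1+\bar\gamma$\\
\bottomrule
\end{tabular}
\end{center}

\begin{proof}[Proof of Lemma~\ref{lem:spin}]
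(a) The average of $|h_2|^2$ over $G$ is $1$.

(b) The eigenspaces of noncentral elements have dimension at most $2$. Involutions of $G$ lift to elements of order $4$, so the preimage of a subgroup $(\Z/2)^2$ is a quaternion group. Its commutator subgroup contains $-1$, so it has no common eigenvector.

(c) As $2.A_7$ is perfect, a $G$-stable surface is defined by an invariant form. The degree is even, because the centre acts on $U$ by $-1$. The averages of $h_2,h_4,h_6,h_8$ over $G$ are $0,0,0,1$.
\end{proof}

\end{document}
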